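\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\tr}{\mathrm{Tr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of kinetic maximal $L^2$-regularity]{A short proof of kinetic maximal $L^2$-regularity for the (fractional) Kolmogorov equation}
\author{Claude}
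\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Niebel and Zacher on kinetic maximal $L^2$-regularity with temporal weights for the (fractional) Kolmogorov equation, including the identification of the trace space and continuity in that space. Along each characteristic in Fourier space, a bounded integrating factor replaces the degenerate diffusion symbol by a slowly varying positive weight. One scalar energy inequality then treats the source, the initial value and the temporal weight together. No estimate for the fundamental solution and no theorem on integral operators is needed.
\end{abstract}

\maketitle

{\centering \textbf{AMS subject classification.} 35K65, 35B65, 35H10 \par}

\section{Introduction}

The subject of this article is the Cauchy problem for the (fractional) Kolmogorov equation
\begin{equation}\label{eq:kol}
\begin{cases}
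\partial_t u+v\cdot\nabla_x u+(-\Delta_v)^{\frac\beta2}u=f, & t\in(0,T),\\
u(0)=g,
\end{cases}
\end{equation}
where $u=u(t,x,v)$ and $x,v\in\R^n$. For $\beta\in(0,2]$ it is the basic linear model for the Landau and Boltzmann equations. Although the diffusion sees only the velocity, the transport term passes part of the resulting regularity on to the position.

For $\beta=2$ this effect is visible in Kolmogorov's fundamental solution \cite{Kol}, and H\"ormander \cite{Hor} placed it in a general theory. Bouchut \cite{Bou} showed that if $\partial_tu+v\cdot\nabla_xu$ lies in $L^2$, then $\beta$ derivatives in $v$ yield $\beta/(\beta+1)$ derivatives in $x$. Global $L^2$-estimates for fractional diffusion were obtained by Lerner, Morimoto and Pravda-Starov \cite{LMP} and by Alexandre \cite{Ale}, and $L^p$-estimates by Chen and Zhang \cite{CZ}. Niebel and Zacher \cite{NZ} determined exactly which data correspond to solutions of a given regularity. For strong solutions their result reads as follows.

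\begin{theorem}\label{thm:intro}
Let $T>0$, $\beta\in(0,2]$ and $Z=H_x^{\frac{\beta/2}{\beta+1}}(\R^{2n})\cap H_v^{\beta/2}(\R^{2n})$. Problem \eqref{eq:kol} has a solution $u\in C([0,T];Z)$ with
\[
\partial_tu+v\cdot\nabla_xu,\ (-\Delta_v)^{\frac\beta2}u\in L^2((0,T)\times\R^{2n})
\]
precisely when $f\in L^2((0,T)\times\R^{2n})$ and $g\in Z$. There is at most one such solution.
\end{theorem}

The main theorem of \cite{NZ} is more general. It allows a temporal weight $t^{2-2\mu}$ with $\mu\in(1/2,1]$, and any base space $X^s_\beta$, $s\ge-1/2$, from a scale of anisotropic Sobolev spaces. It states that $u\mapsto(f,g)$ is an isomorphism
\[
\{u\in L^2_\mu(X^{s+1}_\beta):\partial_tu+v\cdot\nabla_xu\in L^2_\mu(X^s_\beta)\}
\longrightarrow L^2_\mu(X^s_\beta)\times X_\beta^{s+\mu-1/2},
\]
and that $u$ is continuous with values in $X_\beta^{s+\mu-1/2}$; see Theorems 5.10 and 5.13 and Corollary 5.11 there. Our aim is a short proof of this whole statement, which is Theorem \ref{thm:main} below. The same lines prove it for all $s\in\R$ and $\beta>0$.

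The proof in \cite{NZ} estimates the kernel of the Fourier solution formula, separately for the source and for the initial value, with case distinctions on the frequencies and on the regularity index. The temporal weight is handled by an integral operator of Pr\"uss and Simonett \cite{PS}, and further arguments give uniqueness, continuity and the trace space. Auscher, Imbert and Niebel \cite{AIN} later developed an $L^2$-theory without temporal weights from size estimates for the same kernel and Schur's test. The $L^p$-theories in \cite{NZp,AN} rest on singular integrals. The energy proof in \cite{Ale} gives the a priori estimate for $s=0$ and $\mu=1$, using Bouchut's inequality as an ingredient.

We do not estimate the kernel. Along a characteristic in Fourier space, \eqref{eq:kol} is the scalar equation $w'+aw=h$ with $a(t)=\abs{\xi-tk}^\beta$, and the difficulty is that $a$ may vanish. We raise $a$ to a weight $m$ which is comparable to the symbol of $X^1_\beta$ and satisfies
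\[
\abs{m'}\le\epsilon m^2,\qquad \int_0^T(m-a)\dx t\le C_\epsilon,
\]
with $\epsilon$ as small as we wish. By the second property, a bounded integrating factor turns the equation into one with coefficient $m$. By the first, the derivative of a power of $m$ is absorbed by the damping. What remains is a single parabolic energy estimate for a function of one variable.

The ingredients have clear antecedents. The reduction to characteristics is used in \cite{NZ,AIN}. Apart from a large parameter, $m$ is a power of the weight $W$ of \cite[Section 2]{AIN}, in the inhomogeneous form written out by Auscher \cite[Section 3]{Aus}. The bound on the time that a characteristic spends in a ball appears in \cite[Section 2]{Ale}, following Perthame \cite{Per}. The integrating factor is a ghost weight in the sense of Alinhac \cite{Ali}; multipliers of this kind are familiar from enhanced dissipation \cite{BGM,LZ}. What we add is a choice of $m$ with both properties above, and the energy in Proposition \ref{prop:energy}, which includes the temporal weight. None of the cited results is used in the proofs.

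The article is arranged as follows. Section \ref{sec:prelim} introduces the spaces and the weight $m$. Section \ref{sec:ode} contains two estimates along a characteristic. In Section \ref{sec:max} we integrate them over all frequencies and obtain the main theorem. Section \ref{sec:reg} records a consequence for the homogeneous equation.

\section{Preliminaries}\label{sec:prelim}

Fix $T\in(0,\infty)$, $\beta>0$, $s\in\R$ and $\mu\in(1/2,1]$, and put
\[
\alpha=1-\mu\in[0,\tfrac12),\qquad \sigma=s+\tfrac12-\alpha,\qquad Y=\partial_t+v\cdot\nabla_x.
\]
The constants in $\lesssim$ and $\approx$ depend only on these four parameters. Functions may be complex-valued. We write $\hat g$ for the unitary Fourier transform in $(x,v)$, with dual variable $z=(k,\xi)$. For $r\in\R$, the space $X^r_\beta$ consists of the tempered distributions $g$ for which $\hat g$ is a function and
\[
\norm g_{X^r_\beta}=\norm{\omega^r\hat g}_{L^2(\R^{2n})}<\infty,\qquad
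\omega(k,\xi)=1+\abs k^{\frac\beta{\beta+1}}+\abs\xi^\beta .
\]
For $r\ge0$ this is $H_x^{r\beta/(\beta+1)}(\R^{2n})\cap H_v^{r\beta}(\R^{2n})$. The space $L^2_\mu(X^r_\beta)$ consists of the measurable $u\colon(0,T)\to X^r_\beta$ with $t^\alpha u\in L^2((0,T);X^r_\beta)$. It embeds into $L^1((0,T);X^r_\beta)$ because $\alpha<1/2$.

Set $\epsilon=1/(4\abs s+4)$ and $\lambda=\beta/\epsilon$. For $z=(k,\xi)$ and $t\in[0,T]$ we define
\[
a(t)=\abs{\xi-tk}^\beta,\qquad R=(\lambda\abs k)^{\frac1{\beta+1}},\qquad
m(t)=\max\{a(t),R^\beta,1/T\},
\]
suppressing the dependence on $z$. Evidently $a\le m$ and $m(t)\approx\omega(k,\xi-tk)$.

\begin{lemma}\label{lem:weight}
For every $z\in\R^{2n}$ the following statements hold.
\begin{enumerate}[(i)]
\item The function $1/m$ is Lipschitz with constant $\epsilon$. Hence $m$ is Lipschitz on $[0,T]$ and $\abs{m'}\le\epsilon m^2$ almost everywhere.
\item $\int_0^T(m-a)\dx t\le2\lambda+1$.
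\end{enumerate}
\end{lemma}

\begin{proof}
If $k=0$, then $m$ is constant and $m-a\le1/T$. Let $k\ne0$. The function $\rho\mapsto\min\{\rho^{-\beta},R^{-\beta},T\}$ is Lipschitz on $[0,\infty)$ with constant $\beta R^{-\beta-1}=\epsilon/\abs k$. Composing it with $t\mapsto\abs{\xi-tk}$ gives (i). For (ii), note that
\[
m(t)-a(t)\le 1/T+R^\beta\,\mathbf 1_{\{\abs{\xi-tk}\le R\}}.
\]
The point $\xi-tk$ moves along a line with speed $\abs k$, so it stays in the ball of radius $R$ for a time of at most $2R/\abs k$. Thus the integral is at most $1+2R^{\beta+1}/\abs k=1+2\lambda$.
\end{proof}

\begin{remark}
The lemma accounts for the gain of $\beta/(\beta+1)$ derivatives in $x$: the proof of (i) needs $R^{\beta+1}\gtrsim\abs k$, and that of (ii) needs $R^{\beta+1}\lesssim\abs k$.
\end{remark}

We pass to characteristics by writing $\tilde u(t,k,\xi)=\hat u(t,k,\xi-tk)$. This change of variables preserves Lebesgue measure. Therefore $u\mapsto\tilde u$ identifies $L^2_\mu(X^r_\beta)$, for $r=s$ and $r=s+1$, with the space of measurable functions for which the right-hand side of
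\begin{equation}\label{eq:norm}
\norm u_{L^2_\mu(X^r_\beta)}^2\approx\int_{\R^{2n}}\int_0^Tt^{2\alpha}m^{2r}\abs{\tilde u}^2\dx t\dx z
\end{equation}
is finite. Such functions are integrable on $(0,T)\times K$ for every compact $K$. The operator $(-\Delta_v)^{\beta/2}$ becomes multiplication by $a$, so it is bounded from $L^2_\mu(X^{s+1}_\beta)$ to $L^2_\mu(X^s_\beta)$.

\begin{lemma}\label{lem:char}
Let $u\in L^2_\mu(X^{s+1}_\beta)$ and $F\in L^2_\mu(X^s_\beta)$. Then $Yu=F$ in the sense of distributions if and only if $\tilde u$ agrees almost everywhere with a function of the form
\begin{equation}\label{eq:rep}
w(t,z)=w_0(z)+\int_0^t\tilde F(\tau,z)\dx\tau,\qquad w_0\in L^1_{\mathrm{loc}}(\R^{2n}).
\end{equation}
\end{lemma}

\begin{proof}
Since $u,F\in L^1((0,T);X^s_\beta)$, the equation $Yu=F$ may equivalently be tested with products $\chi(t)\varphi(x,v)$, where $\chi\in C_c^\infty((0,T))$ and $\varphi$ runs through any dense subspace of the Schwartz space. Taking those $\varphi$ with $\hat\varphi\in C_c^\infty(\R^{2n})$, we see that it is equivalent to $\partial_t\hat u-k\cdot\nabla_\xi\hat u=\hat F$ in $\mathcal D'((0,T)\times\R^{2n})$. After the change of variables this reads $\partial_t\tilde u=\tilde F$, which means that $\tilde u-\int_0^t\tilde F\dx\tau$ does not depend on $t$.
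\end{proof}

\section{Estimates along a single characteristic}\label{sec:ode}

In this section $z$ is fixed and $w\colon[0,T]\to\C$ is absolutely continuous. All constants are independent of $z$. We put
\[
\delta=1/m(0)\in(0,T],\qquad\theta(t)=\max\{t,\delta\}.
\]
Lemma \ref{lem:weight}(i) gives $\abs{1/m(t)-\delta}\le\epsilon t$. As $\epsilon\le1/4$, it follows that
\begin{equation}\label{eq:theta}
1/\theta\le(1+\epsilon)m\quad\text{on }[0,T],\qquad
\tfrac12\le\delta m\le2\quad\text{on }[0,\delta].
\end{equation}

\begin{prop}\label{prop:energy}
With $h=w'+aw$ we have
\[
\max_{[0,T]}\,m^{2\sigma}\abs w^2+\int_0^Tt^{2\alpha}m^{2s+2}\abs w^2\dx t
\lesssim m(0)^{2\sigma}\abs{w(0)}^2+\int_0^Tt^{2\alpha}m^{2s}\abs h^2\dx t .
\]
\end{prop}

\begin{proof}
Let $B(t)=\int_0^t(m-a)\dx\tau$ and $y=e^{-B}w$. Then $y'+my=e^{-B}h$, and $0\le B\le2\lambda+1$ by Lemma \ref{lem:weight}(ii). Consider the energy
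\[
E=\theta^{2\alpha}m^{2s+1}\abs y^2 .
\]
By \eqref{eq:theta} and Lemma \ref{lem:weight}(i), the logarithmic derivative of $\theta^{2\alpha}m^{2s+1}$ satisfies
\[
2\alpha\frac{\theta'}\theta+(2s+1)\frac{m'}m\le(1+\epsilon)m+(2\abs s+1)\epsilon m=\tfrac32m .
\]
Since $(\abs y^2)'\le-2m\abs y^2+2\abs y\abs h$, we obtain almost everywhere
\begin{equation}\label{eq:diff}
E'+\tfrac12mE\le2\theta^{2\alpha}m^{2s+1}\abs y\abs h=2H\,(\theta/t)^\alpha(mE)^{1/2},
\qquad H=t^\alpha m^s\abs h .
\end{equation}
Put $N=\max_{[0,T]}E+\int_0^TmE\dx t$, which is finite. We have $\theta=t$ on $[\delta,T]$ and $m\le2/\delta$ on $[0,\delta]$, so
\[
\int_0^T(\theta/t)^{2\alpha}mE\dx t
\le\frac2\delta\,\max_{[0,T]}E\int_0^\delta(\delta/t)^{2\alpha}\dx t+\int_\delta^TmE\dx t
\le\frac{2N}{1-2\alpha}.
\]
Integrating \eqref{eq:diff} and applying the Cauchy--Schwarz inequality now gives
\[
N\lesssim E(0)+\norm H_{L^2(0,T)}N^{1/2},\qquad\text{hence}\qquad N\lesssim E(0)+\norm H_{L^2(0,T)}^2 .
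\]
This is the claim. Indeed, $E(0)=m(0)^{2\sigma}\abs{w(0)}^2$, while $\abs y\approx\abs w$, $\theta m\ge1/2$ and $\theta\ge t$ imply
\[
E=(\theta m)^{2\alpha}m^{2\sigma}\abs y^2\gtrsim m^{2\sigma}\abs w^2,\qquad
mE\gtrsim t^{2\alpha}m^{2s+2}\abs w^2 . \qedhere
\]
\end{proof}

The converse bound on the initial value involves only the interval $[0,\delta]$, where $m$ is essentially constant.

\begin{prop}\label{prop:trace}
We have
\[
m(0)^{2\sigma}\abs{w(0)}^2\lesssim
Q:=\int_0^Tt^{2\alpha}\bigl(m^{2s}\abs{w'}^2+m^{2s+2}\abs w^2\bigr)\dx t .
\]
\end{prop}

\begin{proof}
Integrate the derivative of $(1-t/\delta)w$ over $[0,\delta]$. By \eqref{eq:theta} and the Cauchy--Schwarz inequality,
\[
\abs{w(0)}\le\int_0^\delta\bigl(\abs{w'}+\delta^{-1}\abs w\bigr)\dx t
\lesssim\delta^s\int_0^\delta\bigl(m^s\abs{w'}+m^{s+1}\abs w\bigr)\dx t
\lesssim\delta^{s+\frac12-\alpha}Q^{1/2}.
\]
Finally, $\delta^{s+\frac12-\alpha}=m(0)^{-\sigma}$.
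\end{proof}

\section{Kinetic maximal $L^2_\mu(X^s_\beta)$-regularity}\label{sec:max}

Solutions are sought in the space
\[
\E^s_\mu=\{u\in L^2_\mu(X^{s+1}_\beta):Yu\in L^2_\mu(X^s_\beta)\},\qquad
\norm u_{\E^s_\mu}=\norm u_{L^2_\mu(X^{s+1}_\beta)}+\norm{Yu}_{L^2_\mu(X^s_\beta)},
\]
which is denoted by $\mathcal T_\mu(X^s_\beta)\cap L^2_\mu(X^{s+1}_\beta)$ in \cite{NZ}. We first show that its elements have initial values.

\begin{prop}\label{prop:cont}
The embedding $\E^s_\mu\hookrightarrow C([0,T];X^\sigma_\beta)$ holds and is continuous. For $u\in\E^s_\mu$, the Fourier transform of $u(0)$ is the function $w_0$ in \eqref{eq:rep}.
\end{prop}

\begin{proof}
Represent $\tilde u$ by the function $w$ in \eqref{eq:rep}, with $F=Yu$. For almost every $z$, the function $w(\cdot,z)$ is absolutely continuous on $[0,T]$ with derivative $\tilde F(\cdot,z)$. Since $\abs{w'+aw}\le\abs{w'}+m\abs w$, Propositions \ref{prop:energy} and \ref{prop:trace} give
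\[
\max_{[0,T]}\,m^{2\sigma}\abs{w(\cdot,z)}^2\lesssim Q(z),
\]
and $\int Q\dx z\lesssim\norm u_{\E^s_\mu}^2$ by \eqref{eq:norm}. By dominated convergence, $q(t)=\omega(k,\xi-tk)^\sigma w(t,k,\xi)$ is a continuous curve in $L^2(\R^{2n})$, with $\norm{q(t)}_{L^2}\lesssim\norm u_{\E^s_\mu}$. Now $\omega^\sigma\hat u(t)=S(t)q(t)$, where $[S(t)\psi](k,\xi)=\psi(k,\xi+tk)$. The operators $S(t)$ are isometries of $L^2(\R^{2n})$. They depend strongly continuously on $t$, as one sees on the dense subspace $C_c(\R^{2n})$. Hence $\omega^\sigma\hat u\in C([0,T];L^2(\R^{2n}))$, with the same bound, and $\hat u(0)=w_0$.
\end{proof}

In \cite{NZ}, the value $u(0)$ is defined by a representative that is continuous in $H^{-1}(\R^{2n})$. It agrees with ours, since both representatives are continuous as tempered distributions.

\begin{definition}[\cite{NZ}]
The trace space is $\tr=\{u(0):u\in\E^s_\mu\}$, with the norm
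\[
\norm g_\tr=\inf\{\norm u_{\E^s_\mu}:u\in\E^s_\mu,\ u(0)=g\}.
\]
Equation \eqref{eq:kol} has \emph{kinetic maximal $L^2_\mu(X^s_\beta)$-regularity} if it has exactly one distributional solution in $\E^s_\mu$ for each pair $(f,g)\in L^2_\mu(X^s_\beta)\times\tr$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $T\in(0,\infty)$, $\beta>0$, $s\in\R$, $\mu\in(1/2,1]$ and $\sigma=s+\mu-1/2$.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:kol} has a solution $u\in\E^s_\mu$ if and only if $f\in L^2_\mu(X^s_\beta)$ and $g\in X^\sigma_\beta$. The solution is unique, belongs to $C([0,T];X^\sigma_\beta)$, and satisfies
\[
\norm u_{\E^s_\mu}+\max_{t\in[0,T]}\norm{u(t)}_{X^\sigma_\beta}
\approx\norm f_{L^2_\mu(X^s_\beta)}+\norm g_{X^\sigma_\beta}.
\]
\item $\tr=X^\sigma_\beta$, with equivalent norms.
\end{enumerate}
In particular, \eqref{eq:kol} has kinetic maximal $L^2_\mu(X^s_\beta)$-regularity.
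\end{theorem}

\begin{proof}
Let $u\in\E^s_\mu$ be a solution. Proposition \ref{prop:cont} and the boundedness of $(-\Delta_v)^{\beta/2}$ show that $u\in C([0,T];X^\sigma_\beta)$ and
\[
\norm f_{L^2_\mu(X^s_\beta)}+\norm g_{X^\sigma_\beta}+\max_{t\in[0,T]}\norm{u(t)}_{X^\sigma_\beta}\lesssim\norm u_{\E^s_\mu}.
\]
Moreover, by Lemma \ref{lem:char}, the representative $w$ of $\tilde u$ solves
\begin{equation}\label{eq:ode}
w'+aw=\tilde f(\cdot,z),\qquad w(0)=\hat g(z),
\end{equation}
for almost every $z$. This linear ordinary differential equation has exactly one absolutely continuous solution, so $u$ is unique.

Conversely, let $f\in L^2_\mu(X^s_\beta)$ and $g\in X^\sigma_\beta$. For almost every $z$ we have $\tilde f(\cdot,z)\in L^1(0,T)$, and we define $w(\cdot,z)$ as the solution of \eqref{eq:ode}. Variation of constants shows that $w$ is measurable in $(t,z)$. We integrate the inequality of Proposition \ref{prop:energy} with respect to $z$ and use \eqref{eq:norm} and $m(0)\approx\omega$. This gives $w=\tilde u$ for some $u$ with
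\[
\norm u_{L^2_\mu(X^{s+1}_\beta)}\lesssim\norm f_{L^2_\mu(X^s_\beta)}+\norm g_{X^\sigma_\beta}.
\]
The norm of $F=f-(-\Delta_v)^{\beta/2}u$ in $L^2_\mu(X^s_\beta)$ obeys the same bound. By \eqref{eq:ode}, $w$ has the form \eqref{eq:rep} with $w_0=\hat g$. Hence $Yu=F$ by Lemma \ref{lem:char}, and $u(0)=g$ by Proposition \ref{prop:cont}. This proves (i).

Proposition \ref{prop:cont} gives $\tr\hookrightarrow X^\sigma_\beta$, and (i) with $f=0$ gives the opposite embedding. This proves (ii).
\end{proof}

By uniqueness, real data produce real solutions. To deduce Theorem \ref{thm:intro}, note that $Z=X_\beta^{1/2}$ and that the conditions on the data are plainly necessary. Existence is the case $s=0$, $\mu=1$ of Theorem \ref{thm:main}. Every solution as in Theorem \ref{thm:intro} lies in $\E_1^{-1}$, so uniqueness follows from the case $s=-1$, $\mu=1$.

\section{Instantaneous regularization for the homogeneous equation}\label{sec:reg}

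The smoothing in $(x,v)$ found in \cite[Section 6]{NZ} follows by multiplying the solution by powers of $t$.

\begin{coro}
If $u\in\E^s_\mu$ solves \eqref{eq:kol} with $f=0$, then $t^ju\in\E_\mu^{s+j}$ for every integer $j\ge0$. In particular, $u\in C((0,T];H^r(\R^{2n}))$ for every $r\in\R$.
\end{coro}

\begin{proof}
Suppose that $t^ju\in\E^{s+j}_\mu$. Then $t^{j+1}u\in\E_\mu^{s+j}$ solves \eqref{eq:kol} with initial value $0$ and source $(j+1)t^ju\in L^2_\mu(X_\beta^{s+j+1})$. By Theorem \ref{thm:main}, this problem has a solution in $\E_\mu^{s+j+1}$ and only one in the larger space $\E_\mu^{s+j}$. Hence $t^{j+1}u\in\E_\mu^{s+j+1}$. The last assertion follows from Proposition \ref{prop:cont}, since $X_\beta^{\sigma+j}\hookrightarrow H^r(\R^{2n})$ for large $j$.
\end{proof}

\end{document}
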